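\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm,mathtools}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{eg}[thm]{Example}
\newtheorem{setup}[thm]{Set-up}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\renewcommand{\theenumi}{\roman{enumi}}

\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\adj}{adj}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fm}{\mathfrak{m}}

\begin{document}

\title[Regular singular Mahler systems]{Invariant lattices and regular singular Mahler systems in several variables}
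\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that it is decidable whether a linear Mahler system in any number of variables is regular singular at the origin. We also show that a system is regular singular exactly when a ramified rational gauge transformation makes its matrix holomorphic and invertible at the origin. Both results hold for every monomial transformation whose matrix has neither zero nor a root of unity as an eigenvalue. In one variable the decision problem was solved by Faverjon and Poulet.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $k\subset\C$ be the field of algebraic numbers, and let $T=(t_{ij})$ be an $n\times n$ matrix of non-negative integers. It acts on functions of $z=(z_1,\dots,z_n)$ by the substitution $\varphi(z_i)=\prod_jz_j^{t_{ij}}$. A \emph{Mahler system} is a functional equation
\[
Y=A\,\varphi(Y),\qquad A\in\GL_r(k(z)).
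\]
We always assume that no eigenvalue of $T$ is zero or a root of unity. This holds for every transformation that is admissible in Mahler's method \cite[\S 3]{AF18}. The change of unknowns $Y=PY'$ replaces $A$ by
\[
P[A]\coloneqq P^{-1}A\,\varphi(P).
\]
In \cite{AF18}, Adamczewski and Faverjon single out the systems that can be made constant near the origin.

\begin{defn}\label{defn:rs}
The system $A$ is \emph{regular singular} if $\Phi[A]\in\GL_r(k)$ for some $d\geq1$ and some $\Phi\in\GL_r(\Frac k\{z^{1/d}\})$, where $k\{\cdots\}$ denotes convergent power series. It is \emph{formally regular singular} if this holds with $\Phi\in\GL_r(\Frac k[\![z^{1/d}]\!])$.
\end{defn}

They prove lifting and algebraic independence theorems for these systems, which they later extend to arbitrary systems \cite{AF20} (see also \cite{Br}). In one variable, regular singularity is also the hypothesis of Poulet's density theorem for difference Galois groups \cite{Po}.

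Definition~\ref{defn:rs} quantifies over quotients of power series, and it gives no way of telling whether a given system is regular singular. This article solves the recognition problem in any number of variables. Our first result replaces the definition by an algebraic condition.

\begin{thm}[Theorem~\ref{thm:main} (i)]\label{thm:intro1}
Put $d=\prod_{h=1}^r|\det(T^h-1)|$. The following conditions on $A\in\GL_r(k(z))$ are equivalent:
\begin{itemize}
\item[(a)] $A$ is regular singular;
\item[(b)] $A$ is formally regular singular;
\item[(c)] there is $P\in\GL_r(k(z^{1/d}))$ such that $P[A]$ is defined and invertible at the origin.
\end{itemize}
\end{thm}

\begin{thm}[Theorem~\ref{thm:main} (ii)]\label{thm:intro2}
There is an algorithm that takes $T$ and $A$ as input and decides whether $A$ is regular singular. When it is, the algorithm returns a matrix $P$ as in \textup{(c)}. The system is then equivalent to the constant system $P[A](0)$.
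\end{thm}

For $n=1$, Theorem~\ref{thm:intro1} follows by truncating $\Phi$, and Theorem~\ref{thm:intro2} is due to Faverjon and Poulet \cite{FP22}. They build on work of Chyzak, Dreyfus, Dumas and Mezzarobba \cite{CDDM}, and they give a faster algorithm in \cite{FP25}. For general $n$, the implication from (c) to (a) goes back to Loxton and van der Poorten \cite{LvdP}. To our knowledge, neither the converse nor a decision procedure was known for $n\geq2$, even for scalar $T$.

The one-variable method bounds the order of the pole of $\Phi$ and then solves linear equations for finitely many coefficients. Three things prevent this when $n\geq2$. First, $\Phi$ may have poles along hypersurfaces through the origin. For $T=2I_2$, the system $A=z_1+z_2$ is made constant by $\Phi=(z_1-z_2)^{-1}$, whereas $A=z_1+2z_2$ is not regular singular (Example~\ref{eg:divisor}). Second, $\varphi$ usually contracts the coordinate hyperplanes, and the valuations that it preserves up to scaling need not be discrete. Third, the residue field of such a valuation may be the function field of a torus. The local problem then contains a global problem on this torus (Example~\ref{eg:torus}), where $T$ may have eigenvalues of absolute value one.

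We now describe the proof. Suppose that a formal $\Phi$ exists, and ignore ramification. Let $O$ be the local ring of $k[z]$ at the origin. For each prime $\fq\subset O$ of height one, we compute from $A$ alone an $O_\fq$-lattice $N_\fq\subset k(z)^r$ that must agree with $\Phi\,k[\![z]\!]^r$ along $\fq$. We then form
\[
N\coloneqq\bigcap_\fq N_\fq .
\]
This is a reflexive $O$-module whose completion is $\Phi\,k[\![z]\!]^r$. Hence it is free, and any basis is a matrix $P$ as in (c). If $\Phi$ does not exist, then either the construction breaks down or its output fails a final check.

For divisors that meet the torus, $N_\fq$ is found by transport along orbits. For the hyperplane $z_i=0$, we follow the monomial valuations of weight $T^je_i$ to their limit, which is an eigenvector of $T$. There we compute the unique invariant lattice, solve the residual problem on a torus, and use induction on $n$.

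The residual problem is the most delicate step. It requires a bound for the degree $L$ of a Laurent polynomial matrix that makes a system constant (Proposition~\ref{prop:degree}). A geometric series gives such a bound in the expanding and contracting directions of $T$, but not in the neutral ones. In those directions we show that the space of solutions has a basis that is orthogonal for a given monomial valuation up to an error $(\log L)^{O(1)}$. We also show that no non-zero solution has valuation as large as a fixed positive multiple of $L$. Comparing these two facts with the determinant bounds $L$.

\begin{rem}
Several ingredients have antecedents. Bounding denominators by following orbits is Abramov's method \cite{Ab}; see \cite{CDDM} for Mahler equations in one variable and \cite{KS} for shifts in several variables. Triangularization over a complete field, and the obstruction coming from polar parts, appear for $n=1$ in the work of Roques \cite{Ro}. Passing to the largest stable subspace of a finite-dimensional space is the method of \cite{FP22}. Du, Liu, Moon and Shimizu \cite[\S 4.4]{DLMS} construct Frobenius modules that need not be locally free as intersections of lattices, in the setting of $p$-adic Hodge theory. The Fitting ideal argument of \S~\ref{sec:diagonal} is a simple case of one used in \cite[Prop.~4.3]{BMS} and \cite[\S 4.2]{DLMS}.
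\end{rem}

\medskip\noindent\textbf{Organization of the paper.}
Section~\ref{sec:review} collects facts on monomial valuations, bounds the ramification, and introduces the limit weights. Section~\ref{sec:main} deduces the main theorem from a rationality statement (Proposition~\ref{prop:key}) and gives a criterion in codimension one for diagonal $T$. Section~\ref{sec:lattice} proves the rationality statement.

\medskip\noindent\textbf{Notation and conventions.}
Write $S$ for the transpose of $T$, so that $\varphi(z^m)=z^{Sm}$. We put $\sigma(Y)=A\varphi(Y)$ and $A_j=A\varphi(A)\cdots\varphi^{j-1}(A)$. The matrix called $A$ in \cite{AF18} is our $A^{-1}$. The symbol $|\cdot|$ denotes the Euclidean norm.

Set $K_d=k(z^{1/d})$, $R_d=k[\![z^{1/d}]\!]$, $F_d=\Frac R_d$ and $O_d=K_d\cap R_d$. Thus $O_d$ is the local ring of $k[z^{1/d}]$ at the origin. The subscript $\infty$ denotes the union over $d$, and the subscript $1$ is omitted. A \emph{trivialization} of $A$ is an invertible matrix $\Phi$, over $F_\infty$ unless stated otherwise, such that $C\coloneqq\Phi[A]$ lies in $\GL_r(k)$. It satisfies
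\begin{equation}\label{eq:iterate}
\Phi=A_j\,\varphi^j(\Phi)\,C^{-j}\qquad(j\geq0).
\end{equation}

Algebraic numbers are represented exactly, and we freely use polynomial factorization and Gr\"obner bases. We say that an object can be \emph{conditionally computed} if some algorithm halts on every input, possibly reporting failure, and returns such an object whenever a trivialization exists. Some steps use exhaustive search, and we make no claim of efficiency.

\section{Review of monomial transformations and valuations}\label{sec:review}

\subsection{Base rings}
The induction will lead us to systems that are local in some variables and global in others. We use the following two settings.

\begin{setup}\label{setup:mixed}
The variables are divided into two groups $z=(x,y)$, either of which may be empty. We have $\varphi(z^m)=z^{Sm}$ for an integer matrix $S$ with no eigenvalue equal to zero or a root of unity. Each $\varphi(x_i)$ is a monomial in $x$ with non-negative exponents. Then $\varphi$ acts on the factorial ring
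\[
\cR\coloneqq k[\![x]\!][x^{-1},y^{\pm1}]
\]
and on its fraction field $\cF$. The situation of the introduction is the case where $y$ is empty.
\end{setup}

A \emph{weight} is a vector $u\in\R^n$ whose $x$-coordinates are non-negative. For $f\in\cR$, let $v_u(f)$ be the minimum of $\langle u,m\rangle$ over the exponents $m$ occurring in $f$. This extends to a valuation on $\cF$, and
\[
v_u(\varphi f)=v_{Tu}(f).
\]
The valuation of a matrix is the minimum over its entries. A matrix $X$ is \emph{invertible at $u$} if $v_u(X)\geq0$ and $v_u(X^{-1})\geq0$.

For non-zero $f\in\cR$, Dickson's lemma shows that $u\mapsto v_u(f)$ is a minimum of finitely many linear forms. It is linear exactly when $f$ is a monomial times a unit of $k[\![x]\!]$, that is, when $f\in\cR^\times$. In particular, $v_u(f)$ is continuous in $u$ for every $f\in\cF^\times$.

Call $u$ \emph{generic} if its coordinates are linearly independent over $\Q$. At a generic weight, every $f\in\cF^\times$ has a leading term $cz^m$ with $c\in k^\times$. The leading exponent of $\varphi(f)$ at $u$ is $S$ times the leading exponent of $f$ at $Tu$.

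\begin{setup}\label{setup:torus}
Let $\kappa$ be a field with an automorphism $\varphi$. Extend $\varphi$ to $\kappa(y_1,\dots,y_\nu)$ by $\varphi(y^m)=c_my^{Sm}$, where $c_m\in\kappa^\times$ and $S$ is an integer matrix with no eigenvalue equal to zero or a root of unity. Every $u\in\R^\nu$ defines a valuation $v_u$ that is trivial on $\kappa$, and we use the same terminology as above.
\end{setup}

\subsection{Constants and ramification}
The first lemma is a variant of the Diophantine estimate used by Katznelson \cite{Ka}.

\begin{lem}\label{lem:escape}
Let $S$ be an integer matrix with no eigenvalue equal to zero or a root of unity. There is a computable constant $c$ with the following property. If $m$ is a non-zero integer vector, $L\geq2$, and $|m|,|S^jm|\leq L$, then $j\leq c\log L$.
\end{lem}

\begin{proof}
Fix a composition series of the underlying $\Q[S]$-module. The vector $m$ has a non-zero image $a$ in one of the simple subquotients. This subquotient is a number field $\Q(\lambda)$ on which $S$ acts by $\lambda$. The logarithmic heights of $a$ and $\lambda^ja$ are $O(\log L)$, and $h(\lambda)>0$ by Kronecker's theorem. Now use $jh(\lambda)\leq h(a)+h(\lambda^ja)$.
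\end{proof}

\begin{lem}\label{lem:constants}\hfill
\begin{enumerate}
\item A finite-dimensional $\varphi$-stable $k$-subspace of $F_\infty$ is contained in $k$.
\item In Set-up~\ref{setup:torus}, a finite-dimensional $\varphi$-stable $\kappa$-subspace of $\kappa(y)$ is contained in $\kappa$.
\item In Set-up~\ref{setup:mixed}, if $g\in\cR$ is non-zero and $\varphi(g)/g\in\cR^\times$, then $g\in\cR^\times$.
\end{enumerate}
\end{lem}

\begin{proof}
(i), (ii) Let $W$ be the subspace. We may assume that it contains the constants, and in case (i) that $W\subset F$. The map $\varphi$ is bijective on $W$. Let $\Xi$ be the set of leading exponents of non-zero elements of $W$, at all generic weights.

We claim that $\Xi$ is finite. It suffices to see this after clearing denominators, and then it is clear in case (ii). In case (i), an infinite set of exponents contains a sequence $m_1<m_2<\cdots$ for the componentwise order. A series with leading exponent $m_j$ has zero coefficient at $m_i$ for $i<j$. We would thus obtain infinitely many independent series in a finite-dimensional space.

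Every $m\in\Xi$ lies in $S^j\Xi$ for all $j$, so $\Xi=\{0\}$ by Lemma~\ref{lem:escape}. An element of $W$ therefore equals its leading term, which is a constant.

(iii) Let $\delta(u,u')$ be the difference of the leading exponents of $g$ at two generic weights. It takes finitely many values, and the hypothesis gives $\delta(u,u')=S^j\delta(T^ju,T^ju')$. Hence $\delta=0$, and $v_u(g)$ is linear in $u$.
\end{proof}

\begin{lem}\label{lem:ramification}
Every trivialization of $A\in\GL_r(K)$ lies in $\GL_r(F_d)$, where $d=\prod_{h=1}^r|\det(S^h-1)|$.
\end{lem}

\begin{proof}
Let $\Phi$ be a trivialization and put $W=\Phi k^r$, so that $\sigma W=W$. We have $F_\infty=\bigoplus_\gamma z^\gamma F$, where $\gamma$ runs over $\Q^n/\Z^n$. The map $\sigma$ sends the $\gamma$-component of $F_\infty^r$ into the $S\gamma$-component.

Let $\Gamma$ be the finite set of classes occurring in elements of $W$. Then $\Gamma\subset S\Gamma$, so $S$ permutes $\Gamma$. It follows that $\sigma(Y_\gamma)=(\sigma Y)_{S\gamma}$ for $Y\in W$ and $\gamma\in\Gamma$. Thus the span $W'$ of all the components $Y_\gamma$ is finite-dimensional and $\sigma$-stable. Since $\Phi^{-1}\sigma(Y)=C\varphi(\Phi^{-1}Y)$, Lemma~\ref{lem:constants} (i) applies to the span of the coordinates of the vectors in $\Phi^{-1}W'$. It gives $W'=W$. Hence $\#\Gamma\leq r$, and each $\gamma\in\Gamma$ is killed by $S^h-1$ for some $h\leq r$.
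\end{proof}

By renaming the variables, we can also compute a ramification bound for any $A\in\GL_r(K_\infty)$.

\subsection{Limit weights}
In this subsection $T$ is non-negative. Each irreducible diagonal block of $T$ has spectral radius greater than one. Indeed, the block has non-zero integer determinant, and its spectral radius is an eigenvalue. In particular, the degree of $\varphi^j(z_i)$ grows exponentially for every $i$.

\begin{lem}\label{lem:limit}
After replacing $T$ by a computable power, the following holds for each $i$. There are an algebraic number $\rho>1$ and a non-zero weight $\ell\in\Q(\rho)^n$, both computable, such that $T\ell=\rho\ell$ and the direction of $T^je_i$ tends to that of $\ell$ at a computable rate. The variables of $\ell$-weight zero are sent by $\varphi$ to monomials in these same variables.
\end{lem}

\begin{proof}
Pass to a power whose irreducible diagonal blocks are primitive. Let $\rho$ be the spectral radius of $T$ on the smallest $T$-stable coordinate subspace containing $e_i$. By the Perron--Frobenius theorem, $\rho$ is the only eigenvalue of absolute value $\rho$ on this subspace.

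Some $T^je_i$ has a positive coordinate in a block of radius $\rho$, so $|T^je_i|\gg\rho^j$. Hence $e_i$ has a non-zero component in the generalized $\rho$-eigenspace, and this component is defined over $\Q(\rho)$. The Jordan form gives $T^je_i=j^a\rho^j(\ell+O(1/j))$ with explicit constants, where $\ell$ is as required. The last assertion follows from $v_\ell(\varphi z_s)=\rho\,v_\ell(z_s)$.
\end{proof}

We call $\ell=\ell_i$ the \emph{limit weight} of $z_i$.

\section{Regular singular systems and rational lattices}\label{sec:main}

In \S~\ref{sec:statement}, we state the main theorem and reduce it to the rationality of the lattice spanned by a trivialization. In \S~\ref{sec:diagonal}, we treat a special case in which regular singularity is a condition in codimension one.

\subsection{The main theorem}\label{sec:statement}

\begin{thm}\label{thm:main}
Let $A\in\GL_r(K)$, and let $d$ be as in Lemma~\ref{lem:ramification}.
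\begin{enumerate}
\item The following are equivalent: \textup{(a)} $A$ is regular singular; \textup{(b)} $A$ has a trivialization; \textup{(c)} $P[A]\in\GL_r(O_d)$ for some $P\in\GL_r(K_d)$.
\item These conditions are decidable from $T$ and $A$, and $P$ can be computed when they hold.
\end{enumerate}
\end{thm}

The theorem rests on the following proposition, whose proof occupies \S~\ref{sec:lattice}.

\begin{prop}\label{prop:key}
Given $A\in\GL_r(K_\infty)$, one can conditionally compute $P\in\GL_r(K_\infty)$ such that $P^{-1}\Phi\in\GL_r(R_\infty)$ for every trivialization $\Phi$.
\end{prop}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
(i) Clearly (a) implies (b). Assume (c), and put $B=P[A]$ and $C=B(0)$. The matrices $X_j=B_jC^{-j}$ satisfy
\[
X_{j+1}=X_j\cdot C^j\bigl(\varphi^j(B)C^{-1}\bigr)C^{-j}.
\]
The order of vanishing of $\varphi^j(B)C^{-1}-1$ grows exponentially with $j$, and its size on a small polydisc decays doubly exponentially. So $X_j$ converges both formally and uniformly to some $X\in\GL_r(k\{z^{1/d}\})$. We have $X[B]=C$, which gives (a).

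Assume (b). Take $\Phi\in\GL_r(F_d)$ by Lemma~\ref{lem:ramification}, and take $P\in\GL_r(K_D)$ from Proposition~\ref{prop:key}, with $d\mid D$. The module $N=PO_D^r=K_D^r\cap\Phi R_D^r$ is graded by exponents modulo $d^{-1}\Z^n$, and $N\otimes_{O_d}R_d=\Phi R_D^r$. Its component $N_0$ of degree zero satisfies $N_0\otimes_{O_d}R_d=\Phi R_d^r$, so $N_0$ is free. We may therefore take $D=d$. Then $X=P^{-1}\Phi$ lies in $\GL_r(R_d)$, and
\[
P[A]=XC\varphi(X)^{-1}\in\GL_r(R_d)\cap\GL_r(K_d)=\GL_r(O_d).
\]

(ii) Run the algorithm of Proposition~\ref{prop:key}. If $A$ is regular singular, it returns $P$ with $P[A]\in\GL_r(O_\infty)$. Conversely, any such $P$ shows that $A$ is regular singular, by the first paragraph. This decides the question. In the positive case, a matrix as in (c) is found by enumerating $\GL_r(K_d)$.
\end{proof}

\subsection{The diagonal case}\label{sec:diagonal}

\begin{cor}
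Assume that $T$ is diagonal. Then $A$ is regular singular if and only if, for some $d$, one can choose a lattice $N_\fq\subset K_d^r$ over $(O_d)_\fq$ for each prime $\fq\subset O_d$ of height one, such that almost all $N_\fq$ are standard and each $N_\fq$ is generated by $\sigma(N_{\varphi^{-1}(\fq)})$.
\end{cor}

\begin{proof}
Necessity follows from Theorem~\ref{thm:main} (i). Conversely, $N=\bigcap N_\fq$ is a finite reflexive $O_d$-module with localizations $N_\fq$ \cite[VII, \S 4]{Bou}. Since $T$ is diagonal, $\varphi$ is finite and flat on $O_d$. So $\varphi^*N$ is reflexive, and $\sigma$ induces an isomorphism $\varphi^*N\cong N$.

The $r$-th Fitting ideal $I$ of $N$ is thus non-zero and satisfies $I=\varphi(I)O_d$. As $\varphi(\fm)\subset\fm^2$ for the maximal ideal $\fm$, Krull's intersection theorem forces $I=O_d$. Hence $N$ is free, and any basis $P$ satisfies $P[A]\in\GL_r(O_d)$.
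\end{proof}

\section{Lattices associated with a trivialization}\label{sec:lattice}

This section proves Proposition~\ref{prop:key}. Divisors that meet the torus are treated in \S\S~\ref{sec:orbits}--\ref{sec:divisors}, and limit weights in \S~\ref{sec:eigen}. We solve the residual problem on a torus in \S\S~\ref{sec:degree}--\ref{sec:descent}, and we assemble the lattice in \S~\ref{sec:end}.

\subsection{Orbits of divisors}\label{sec:orbits}
We work in Set-up~\ref{setup:mixed}. Let $\tau$ be the finite \'etale endomorphism of the torus $\Spec k[z^{\pm1}]$ defined by $\varphi$. A \emph{divisor} will mean a prime divisor $Z$ of this torus. We write $O_Z$ for its local ring and $f_Z$ for an equation.

We use the following result of Chonev, Ouaknine and Worrell \cite{COW}: for a rational square matrix $B$ and rational vectors $a,b$, it is decidable whether $B^ja\in\Q b$ for some $j\geq0$.

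\begin{lem}\label{lem:orbits}\hfill
\begin{enumerate}
\item One can decide whether a divisor $Z$ is preperiodic under $\tau$. If it is not, one can decide for any divisor $Z'$ whether $\tau^j(Z)=Z'$ for some $j\geq0$, and find this $j$.
\item A preperiodic divisor $Z$ has an equation $z^m-\zeta$, where $m$ is primitive and $S^hm=qm$ for some $h\geq1$ and some integer $q$ with $|q|\geq2$. The number of components of $\tau^{-j}(Z)$ tends to infinity with $j$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\Delta(Z)$ be the Newton polytope of $f_Z$ up to translation, and let $U(Z)\subset\Q^n$ be the span of its edges. The scheme $\tau^{-j}(\tau^jZ)$ is reduced, and it is the union of the translates of $Z$ by $\ker\tau^j$. If there are $c_j$ distinct translates, then
\begin{equation}\label{eq:newton}
S^j\Delta(\tau^jZ)=c_j\Delta(Z),\qquad S^jU(\tau^jZ)=U(Z).
\end{equation}
Applying \cite{COW} to an exterior power of $S$, we can decide whether $U(Z)$ is periodic, and whether $S^jU(Z')=U(Z)$ for some $j$. If $U(Z)$ is not periodic, then $Z$ is not preperiodic and there is at most one $j$ to test.

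Suppose that $U(Z)$ is periodic. Replacing $\tau$ by a power and treating finitely many images of $Z$ separately, we may assume that $U(Z)$ is $S$-stable. Then $Z$ and its images are pulled back from the quotient torus with character group $U(Z)\cap\Z^n$. So we may assume $U(Z)=\Q^n$.

If $n=1$, then $Z$ is a point $\zeta$ and $\tau(\zeta)=\zeta^q$ with $|q|\geq2$. It is preperiodic exactly when $\zeta$ is a root of unity. Otherwise the height of $Z'$ bounds $j$.

If $n\geq2$, the stabilizer of $Z$ in the torus is finite, of computable order $s$, and $c_j\geq|\det S|^j/s$. By \eqref{eq:newton}, the diameter of $\Delta(\tau^jZ)$ is at least a computable positive multiple of the norm of $(\adj S)^j$. The integer matrix $\adj S$ has spectral radius greater than one. Indeed, otherwise its eigenvalues are roots of unity, so $\det S=\pm1$, and then the eigenvalues of $S$ are roots of unity as well. Hence $Z$ is not preperiodic, and $j$ is effectively bounded.

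This proves (i). Only the case of a one-dimensional quotient produced preperiodic divisors, and this gives (ii).
\end{proof}

Call $Z$ \emph{visible} if $f_Z\notin\cR^\times$, and \emph{persistent} if $\varphi^j(f_Z)\notin\cR^\times$ for all $j\geq0$. When $y$ is empty, $Z$ is visible exactly when its closure contains the origin.

Visibility depends only on $\Delta(Z)$, and it passes from $Z$ to $\tau(Z)$. The components of $\tau^{-j}(Z)$ are translates of each other, so either all of them are visible or none is. It follows that all iterated preimages of a persistent divisor are persistent.

\begin{lem}\label{lem:persistent}\hfill
\begin{enumerate}
\item One can decide whether a divisor is persistent.
\item A visible preperiodic divisor is persistent, and its equation is irreducible in $\cR$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) Let $M^+$ be the set of exponents of monomials of $k[x]$; it is $S$-stable. The element $\varphi^j(f_Z)$ is a unit exactly when $f_Z$ has an exponent $m_0$ such that $S^j(m-m_0)\in M^+$ for all its exponents $m$. So it suffices to decide, for a given $m\in\Z^n$, whether $S^jm\in M^+$ for some $j$. This forces the $y$-part of $m$ to vanish, and we may assume that $y$ is empty. We may also assume that Lemma~\ref{lem:limit} applies to $T$.

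The $i$-th coordinate of $S^jm$ is $\langle T^je_i,m\rangle$. If $\langle\ell_i,m\rangle>0$ for all $i$, the answer is yes. If $\langle\ell_i,m\rangle<0$ for some $i$, it is no. Suppose that $\langle\ell_i,m\rangle=0$. Then $S^jm\in M^+$ forces $S^jm$, and hence $m$, to involve only the variables of $\ell_i$-weight zero. We conclude by induction on $n$.

(ii) Write $f_Z=z^m-\zeta$ as in Lemma~\ref{lem:orbits} (ii). Visibility means that $m\notin\pm M^+$. Then $q^jm\notin\pm M^+$ for all $j$, so $Z$ is persistent.

The concave function $v_u(f_Z)$ breaks only along $m^\perp$, where its slope jumps by the primitive vector $m$. For a factor of $f_Z$, the corresponding function is also concave and breaks only there, and its slope jumps by a non-negative integer multiple of $m$. So in any factorization of $f_Z$ into two factors, one of them has a linear valuation function and is a unit.
\end{proof}

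\subsection{Construction of the lattice I: divisors in the torus}\label{sec:divisors}
We keep Set-up~\ref{setup:mixed}. The map $\varphi\colon\cR\to\cR$ is regular. Indeed, it is the finite \'etale map $\cR\to\cR\otimes_{k[z^{\pm1}],\varphi}k[z^{\pm1}]$ followed by a base change of
\[
k[\![x]\!]\otimes_{k[x],\varphi}k[x]\longrightarrow k[\![x]\!],
\]
and the latter map is the completion of an excellent ring at a maximal ideal.

Consequently $\varphi$ preserves square-free elements. Moreover, if $\fp\subset\cR$ is a prime of height one, then $\fp'\coloneqq\varphi^{-1}(\fp)$ has height at most one, and $\varphi(X)\in\GL_r(\cR_\fp)$ if and only if $X\in\GL_r(\cR_{\fp'})$. By flatness, $\fp$ lies either over a divisor $Z$ or over the zero ideal of $k[z^{\pm1}]$. Accordingly, $\fp'$ lies over $\tau(Z)$ or over zero.

\begin{prop}\label{prop:divisors}
Given $A\in\GL_r(k(z))$, one can conditionally compute $O_Z$-lattices $N_Z\subset k(z)^r$ for the visible divisors $Z$, equal to $O_Z^r$ outside an explicit finite set, with the following property. For every trivialization $\Phi\in\GL_r(\cF)$ and every prime $\fp\subset\cR$ of height one,
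\[
\Phi\cR_\fp^r=
\begin{cases}
N_Z\otimes_{O_Z}\cR_\fp&\text{if $\fp$ lies over $Z$},\\
\cR_\fp^r&\text{if $\fp$ lies over zero}.
\end{cases}
\]
In particular, one can conditionally compute a non-zero $g\in k[z^{\pm1}]$ such that $g\Phi$ and $g\Phi^{-1}$ have entries in $\cR$.
\end{prop}

\begin{proof}
Let $\Sigma$ be the finite set of divisors $Z$ with $A\notin\GL_r(O_Z)$. Let $\Phi$ be a trivialization, and call $\fp$ \emph{bad} if $\Phi\notin\GL_r(\cR_\fp)$. There are finitely many bad primes. By \eqref{eq:iterate},
\begin{equation}\label{eq:bad}
\text{if $\fp$ does not lie over $\Sigma$, then $\fp$ is bad if and only if $\fp'$ is bad.}
\end{equation}

\emph{Primes over zero.} Let $f$ be a product of generators of the bad primes over zero. By \eqref{eq:bad}, the square-free elements $f$ and $\varphi(f)$ have the same prime factors. Lemma~\ref{lem:constants} (iii) shows that $f$ is a unit, so there are no such primes.

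\emph{Divisors that are not preperiodic.} For such a divisor $Z$, Lemma~\ref{lem:orbits} lets us compute $j$ with $\tau^i(Z)\notin\Sigma$ for all $i\geq j$. Put $N_Z=A_jO_Z^r$; this does not change when $j$ increases. If $\fp$ lies over $Z$, the primes $\fp,\fp',\fp'',\dots$ are distinct, so they are eventually not bad. Then \eqref{eq:iterate} gives $\Phi\cR_\fp^r=N_Z\otimes\cR_\fp$.

\emph{Clean divisors.} By the last step and Lemma~\ref{lem:persistent} (ii), whether a prime over a visible divisor $Z$ is bad depends only on $Z$. We may therefore speak of bad divisors. Call $Z$ \emph{clean} if it is not of the form $\tau^i(Z_1)$ with $i\geq0$ and $Z_1\in\Sigma$. A clean persistent divisor has infinitely many iterated preimages, all of them visible and outside $\Sigma$. By \eqref{eq:bad}, it is not bad.

\emph{Preperiodic divisors.} Let $Z$ be visible and preperiodic, hence persistent. If it is clean, put $N_Z=O_Z^r$. The preperiodic divisors that are not clean form a computable finite set. For $Z$ in this set, Lemma~\ref{lem:orbits} (ii) lets us find $j$ and a clean component $Z'$ of $\tau^{-j}(Z)$. Let $\fp$ be the unique prime of height one over $Z'$. It is not bad, so
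\[
\varphi^j(\Phi)\cR_\fp^r=A_j^{-1}\cR_\fp^r .
\]
The stabilizer $H$ of $Z'$ in $\ker\tau^j$ acts on $\cR$ by scaling the variables. It preserves $\fp$ and fixes $\varphi^j(\Phi)$. Hence the lattice $A_j^{-1}O_{Z'}^r$ is $H$-stable. The algorithm checks this and reports failure if it is false.

The translates of this lattice then form a $(\ker\tau^j)$-equivariant lattice over the semilocal ring of $\tau^{-j}(Z)$. By Galois descent there is $P\in\GL_r(k(z))$ with $A_j\varphi^j(P)\in\GL_r(O_{Z'})$, and we find one by enumeration. We have $\varphi^j(P^{-1}\Phi)\in\GL_r(\cR_\fp)$, so $N_Z=PO_Z^r$ has the required property.

\emph{The finite set.} It remains to confine the bad divisors $Z$ that are not preperiodic to a computable finite set, outside of which we output $O_Z^r$. For such a $Z$ we have $N_Z\neq O_Z^r$, so $Z_0=\tau^j(Z)$ lies in $\Sigma$ for some $j$. It is enough to bound $j$.

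Use Lemma~\ref{lem:persistent} (i) to decide whether $Z_0$ is persistent. If it is not, then $j$ is less than the first $j_0$ for which $\varphi^{j_0}(f_{Z_0})$ is a unit. If it is, then $Z$ is persistent and bad, so it is not clean. Thus $\tau^{i+j}(Z_1)=Z_0$ for some $Z_1\in\Sigma$ and $i\geq0$, and Lemma~\ref{lem:orbits} (i) bounds $j$.
\end{proof}

\begin{eg}\label{eg:divisor}
Let $T=qI_2$ with $q\geq2$, and let $A=z_1+2z_2$. The divisor $Z=\{A=0\}$ is persistent and not preperiodic. Each component $Z'$ of $\tau^{-1}(Z)$ is clean and persistent, but $A_2O_{Z'}\neq O_{Z'}$. By the above proof, $A$ is not regular singular. Its restriction to each invariant curve $(t^a,t^b)$ with $a,b\geq1$ is regular singular, as is every system of rank one in one variable.
\end{eg}

\subsection{Construction of the lattice II: limit weights}\label{sec:eigen}
We return to a non-negative $T$. Fix $\ell$ and $\rho$ as in Lemma~\ref{lem:limit} and write $v=v_\ell$, so that $v(\varphi f)=\rho\,v(f)$.

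Let $E\subset E'$ be the completions of $K_\infty\subset F_\infty$ for $v$. Their value group $\langle\ell,\Q^n\rangle$ equals $\Q(\rho)$, since it is a non-zero $\Q$-subspace stable under $\rho$. The map $\varphi$ is an automorphism of $E$. Call an element \emph{homogeneous of degree $\gamma$} if it is a quotient of two $\ell$-homogeneous elements of $R_\infty$ whose degrees differ by $\gamma$. Every element of $E$ or $E'$ is uniquely a sum of homogeneous elements of that field, with finitely many terms below any given degree.

If two matrices $B$ and $X[B]$ over $E'$ are both invertible at $\ell$, then $v(X)=\rho\,v(X)$, and likewise for $X^{-1}$. Hence
\begin{equation}\label{eq:unique}
\text{if $B$ and $X[B]$ are invertible at $\ell$, then so is $X$.}
\end{equation}
In other words, there is at most one lattice over the valuation ring that is generated by its image under $\sigma$. We call it the \emph{invariant lattice}.

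\begin{prop}\label{prop:eigen}
Given $A\in\GL_r(K_\infty)$, one can conditionally compute $P\in\GL_r(K_\infty)$ such that $P[A]$ and $P^{-1}\Phi$ are invertible at $\ell$ for every trivialization $\Phi$.
\end{prop}

\begin{proof}
We compute with elements of $E$ given by approximations in $K_\infty$ to any requested precision. We can list their homogeneous terms below any given degree. We can also confirm in finite time that a non-zero element is non-zero.

By induction on $r$, we construct an algorithm that halts for every such $A\in\GL_r(E)$. If $A$ has an invariant lattice over $E'$, it will return $P\in\GL_r(E)$ such that $P[A]$ is homogeneous of degree zero. This suffices: a trivialization spans an invariant lattice, $P$ can be replaced by a close approximation over $K_\infty$, and then \eqref{eq:unique} applies.

\emph{Step 1.} We find $s\geq1$, an $r\times s$ matrix $X$ of rank $s$ over $E$, and an invertible $s\times s$ matrix $B$, homogeneous of degree zero, with $\sigma X=XB$. This step succeeds for every $A$.

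The difference $v(\sigma Y)-\rho\,v(Y)$ is effectively bounded for non-zero $Y\in E^r$. Hence
\[
\alpha(Y)\coloneqq\lim_{j\to\infty}\rho^{-j}v(\sigma^jY)
\]
exists, and $\alpha-v$ is effectively bounded. The function $\alpha$ is ultrametric, and
\[
\alpha(fY)=v(f)+\alpha(Y),\qquad\alpha(\sigma Y)=\rho\,\alpha(Y).
\]
For $Y\neq0$, take a non-trivial relation $\sum a_i\sigma^iY=0$. The minimum of $v(a_i)+\rho^i\alpha(Y)$ is attained twice, so $\alpha(Y)\in\Q(\rho)=v(E^\times)$. Therefore $\{\alpha\geq0\}/\{\alpha>0\}$ is a vector space of dimension $s$ over the residue field, with $1\leq s\leq r$. The map $\sigma$ acts bijectively on it.

Lift a basis to a matrix $X^{(0)}$ over $K_\infty$. There are an invertible matrix $B$, homogeneous of degree zero, and a rational $\varepsilon>0$ such that $\alpha>\varepsilon$ on the columns of $\sigma X^{(0)}-X^{(0)}B$. The matrices $X^{(j)}=\sigma^j(X^{(0)})B_j^{-1}$ satisfy
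\[
X^{(j+1)}-X^{(j)}=\sigma^j\bigl(\sigma X^{(0)}-X^{(0)}B\bigr)B_{j+1}^{-1},
\]
and $\alpha>\rho^j\varepsilon$ on the columns of the right-hand side. So they converge effectively to a matrix $X$ with $\sigma X=XB$. It has the same reduction as $X^{(0)}$, and hence has rank $s$.

To find $X$, search through all tuples $(s,X^{(0)},B,\varepsilon)$ in parallel. Both the inequality for $\alpha$ and the rank of the limit can be confirmed at finite precision.

\emph{Step 2.} If $s=r$, we are done. Otherwise complete $X$ to a basis, so that the system becomes
\[
\begin{pmatrix}B&G\\0&B'\end{pmatrix}.
\]
An invariant lattice over $E'$ has a basis adapted to the subspace spanned by $X$. It therefore induces invariant lattices for $B$ and $B'$. By induction, we may assume that $B'$ is also homogeneous of degree zero. By \eqref{eq:unique}, the two induced lattices are then the standard ones. So the invariant lattice has a basis $\left(\begin{smallmatrix}1&U\\0&1\end{smallmatrix}\right)$ with $U$ over $E'$.

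Put $\theta(U)=B\varphi(U)B'^{-1}$ and $G'=GB'^{-1}$. This change of basis replaces $G'$ by $G'+\theta U-U$. An invariant lattice thus exists exactly when some $U$ satisfies
\begin{equation}\label{eq:polar}
v(G'+\theta U-U)\geq0 .
\end{equation}

\emph{Step 3.} The map $\theta$ is injective and multiplies degrees by $\rho$. Choose a rational $\gamma_0<0$ below all the degrees occurring in $G'$. A change of basis as above, defined over $E$, replaces any homogeneous term of $G'$ by its image under $\theta$. After finitely many such changes, all terms of $G'$ of negative degree have degree in $(\rho\gamma_0,\gamma_0]$.

If such terms remain, we report failure, because \eqref{eq:polar} then has no solution. Indeed, a solution $U$ would have terms of negative degree. Let $a\leq b<0$ be the extreme negative degrees that occur. Then $\theta U-U$ has non-zero terms in degrees $\rho a$ and $b$, and these cannot both lie in $(\rho\gamma_0,\gamma_0]$.

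If no such terms remain, the system is invertible at $\ell$, and $\alpha=v$. The limit of Step 1 with $s=r$ and $X^{(0)}=1$ then transforms it into its part of degree zero.
\end{proof}

\begin{eg}\label{eg:torus}
Let $T=\left(\begin{smallmatrix}3&1\\1&3\end{smallmatrix}\right)$ and $y=z_1/z_2$, so that $\varphi(y)=y^2$. The matrix $A=\left(\begin{smallmatrix}1&y\\0&1\end{smallmatrix}\right)$ is invertible on the torus and at the limit weight $\ell=(1,1)$. It is nevertheless not regular singular. By \eqref{eq:unique}, the part of degree zero of a trivialization would be a trivialization over some $k(y^{1/d})$. Step 3, applied in the single variable $y^{-1}$, excludes this.
\end{eg}

\subsection{A degree bound on tori}\label{sec:degree}
In this subsection we work in Set-up~\ref{setup:torus}.

\begin{prop}\label{prop:degree}
Let $A,\Phi\in\GL_r(\kappa(y))$, where $\Phi$ has entries in $\kappa[y^{\pm1}]$ and $\Phi[A]\in\GL_r(\kappa)$. Let $b$ be a positive integer such that $v_u(A^{\pm1})\geq-b|u|$ for all $u\in\R^\nu$, and such that the Newton polytope of $\det\Phi$ has diameter at most $b$. Then the exponents occurring in $\Phi$ are bounded by a number computable from $S$, $r$ and $b$.
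\end{prop}

We first fix notation. All implied constants below are computable from $S$, $r$ and $b$. Let $L$ be the largest norm of an exponent of $\Phi$; we may assume $L\geq2$. Put
\[
\|u\|\coloneqq\max_m|\langle u,m\rangle|=\max\bigl(-v_u(\Phi),-v_{-u}(\Phi)\bigr),
\]
where $m$ runs over the exponents of $\Phi$. This is a seminorm, and $L=\max_{|u|=1}\|u\|$.

The map $\sigma$ is a semilinear bijection of $W=\Phi\kappa^r$. The valuation $v_u$ filters $W$ by $\kappa$-subspaces. Let $\lambda_1(u)\leq\dots\leq\lambda_r(u)$ be the jumps, counted with multiplicity, so that $\lambda_1(u)=v_u(\Phi)$. For non-zero $Y\in W$ we have
\begin{equation}\label{eq:lipschitz}
|v_u(Y)-v_{u'}(Y)|\leq\|u-u'\|,
\end{equation}
so the functions $\lambda_s$ are continuous.

Set $\beta_j(u)=b\sum_{i<j}|T^iu|$. Since $v_u(A_j^{\pm1})\geq-\beta_j(u)$, every non-zero $Y\in\kappa(y)^r$ satisfies
\begin{equation}\label{eq:transport}
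|v_u(\sigma^jY)-v_{T^ju}(Y)|\leq\beta_j(u).
\end{equation}
The same holds for a wedge product of $s$ vectors, with error $s\beta_j(u)$. In particular,
\begin{equation}\label{eq:almost}
|\lambda_s(T^ju)-\lambda_s(u)|\leq\beta_j(u),\qquad\bigl|\,\|T^ju\|-\|u\|\,\bigr|\leq\beta_j(u).
\end{equation}

\begin{lem}\label{lem:top}
For each rational $\varepsilon>0$ there is a computable $L_1$ such that, if $L\geq L_1$, then $\lambda_r(u)\leq\varepsilon L$ whenever $|u|\leq1$.
\end{lem}

\begin{proof}
Put $\eta=\varepsilon/4r$ and choose an integer $p_0\geq(1+16/\eta)^\nu$. Then choose an integer $J$ such that
\[
J\varepsilon/2\geq1+2\,|(T^p-1)^{-1}u|\qquad\text{for }1\leq p\leq p_0\text{ and }|u|\leq1 .
\]
In this proof, constants may depend on $\varepsilon$, and $L$ is large in terms of them.

Suppose that $\lambda_r(u)>\varepsilon L$, and take $Y\in W$ with $v_u(Y)=\lambda_r(u)$. The other jumps cut $[\varepsilon L/2,\varepsilon L]$ into at most $r$ pieces. So this interval contains a number $t$ at distance at least $\eta L$ from every $\lambda_s(u)$.

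By \eqref{eq:almost}, the vectors $T^ju$ with $0\leq j\leq p_0$ have seminorm at most $2L$. A volume count shows that two of them are within $\eta L/4$ of each other for this seminorm. Let $p$ be the difference of their indices, and put $u_i=T^{pi}u$. By \eqref{eq:almost} again, for $0\leq i\leq J$ we have
\[
\|u_{i+1}-u_i\|\leq\eta L/4+O(1),\qquad\lambda_s(u_i)=\lambda_s(u)+O(1).
\]
The number $v_{u_i}(Y)$ is one of the $\lambda_s(u_i)$, so it stays at distance at least $\eta L/2$ from $t$. By \eqref{eq:lipschitz}, it moves by less than $\eta L/2$ at each step. Hence it never crosses $t$, and every exponent $m$ of $Y$ satisfies $\langle u_i,m\rangle>\varepsilon L/2$ for all $i\leq J$.

Now $\sum_{i<J}u_i=T^{pJ}w-w$, where $w=(T^p-1)^{-1}u$. Pairing with $m$ gives
\[
J\varepsilon L/2\leq\|T^{pJ}w\|+\|w\|\leq2|w|L+O(1).
\]
By the choice of $J$, this bounds $L$.
\end{proof}

\begin{lem}\label{lem:defect}
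Let $j>c\log(2rL)$ be an integer, with $c$ as in Lemma~\ref{lem:escape}. Then for every $u\in\R^\nu$,
\[
v_u(\det\Phi)\leq\lambda_1(u)+\dots+\lambda_r(u)+2^{r+2}\beta_j(u).
\]
\end{lem}

\begin{proof}
By continuity, we may assume that $u$ is generic. Write $v=v_u$, $\beta=\beta_j(u)$ and $\lambda_i=\lambda_i(u)$. Choose a basis $Y_1,\dots,Y_r$ of $W$ adapted to the filtration, so that
\begin{equation}\label{eq:adapted}
v\Bigl(\sum a_iY_i\Bigr)=\min\{\lambda_i:a_i\neq0\}\qquad(a_i\in\kappa).
\end{equation}
Put $\delta_s=v(Y_1\wedge\dots\wedge Y_s)-(\lambda_1+\dots+\lambda_s)\geq0$. We must show that $\delta_r\leq2^{r+2}\beta$. Since $\delta_1=0$, it suffices to prove $\delta_s\leq2\delta_{s-1}+2s\beta$ for $s\geq2$. Assume that this fails for some $s$.

Choose $s-1$ coordinates for which the minor of $(Y_1,\dots,Y_{s-1})$ has least valuation. Write
\[
Y_s=\sum_{i<s}f_iY_i+G,
\]
where $G$ vanishes in these coordinates. By Cramer's rule, each $f_i$ is a quotient of two minors. So if $f_i\neq0$, its leading exponent has norm at most $2rL$. The choice of coordinates gives
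\[
v(G)=v(Y_1\wedge\dots\wedge Y_s)-v(Y_1\wedge\dots\wedge Y_{s-1})=\lambda_s+\delta_s-\delta_{s-1}>\lambda_s .
\]

Make the same construction for the vectors $Y_i'=\sigma^{-j}Y_i\in W$ at the weight $T^ju$, obtaining $f_i'$ and $G'$. The leading exponents of the non-zero $f_i'$ also have norm at most $2rL$. By \eqref{eq:transport}, we have $v_{T^ju}(G')\geq v(G)-(2s-1)\beta$, and therefore $v(\sigma^jG')\geq v(G)-2s\beta$. Apply $\sigma^j$ to the second decomposition and subtract it from the first:
\[
\sum_{i<s}\bigl(f_i-\varphi^jf_i'\bigr)Y_i=\sigma^jG'-G .
\]
Taking the wedge product with all of $Y_1,\dots,Y_{s-1}$ except $Y_i$, we obtain
\begin{equation}\label{eq:close}
v(f_i-\varphi^jf_i')+\lambda_i\geq v(G)-2s\beta-\delta_{s-1}>\lambda_s .
\end{equation}

Let $\mu=\min_{i<s}v(f_iY_i)$, and let $I$ be the set of indices attaining this minimum. Since $v(G)>\lambda_s$, we have $\mu\leq\lambda_s$. For $i\in I$, the inequality \eqref{eq:close} shows that $f_i$ and $\varphi^jf_i'$ have the same leading term at $u$. Its exponent is $S^jm$, where $m$ is the leading exponent of $f_i'$ at $T^ju$. Both $m$ and $S^jm$ have norm at most $2rL$, so $m=0$ by Lemma~\ref{lem:escape}.

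Thus for $i\in I$ the leading term of $f_i$ is a constant $a_i\in\kappa^\times$, and $\lambda_i=\mu$. It follows that $v(Y_s-\sum_{i\in I}a_iY_i)>\mu$. This contradicts \eqref{eq:adapted}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:degree}]
Let $m_0$ be an exponent of $\det\Phi$, so that $v_u(\det\Phi)=\langle u,m_0\rangle+O(|u|)$. The functional equation gives $v_u(\det\Phi)=v_{Tu}(\det\Phi)+O(|u|)$. Hence $(S-1)m_0=O(1)$, and so $v_u(\det\Phi)=O(|u|)$.

Decompose $\R^\nu=V_{<}\oplus V_{=}\oplus V_{>}$ according to whether the eigenvalues of $T$ have absolute value less than, equal to, or greater than one. By \eqref{eq:almost},
\[
\|u\|\leq\|T^ju\|+\beta_j(u)\qquad\text{and}\qquad\|u\|\leq\|T^{-j}u\|+\beta_j(T^{-j}u).
\]
Letting $j\to\infty$ gives $\|u\|=O(|u|)$ on $V_{<}$ and on $V_{>}$.

Let $u\in V_{=}$ with $|u|\leq1$. Then $\beta_j(u)=O(j^\nu)$. Apply Lemma~\ref{lem:defect} with the least permitted $j$, together with Lemma~\ref{lem:top}. If $L\geq L_1$, we obtain
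\[
v_u(\Phi)=\lambda_1(u)\geq-r\varepsilon L-O\bigl((\log L)^\nu\bigr).
\]
The same holds for $-u$. Let $c_0\geq1$ be an integer bounding the norm of the projection onto $V_{=}$. Then
\[
L\leq c_0r\varepsilon L+O\bigl((\log L)^\nu\bigr).
\]
Taking $\varepsilon=1/(2c_0r)$ gives a computable bound for $L$.
\end{proof}

\subsection{Construction of the lattice III: descent along a torus}\label{sec:descent}
We work in Set-up~\ref{setup:mixed}. Put $K_x=\bigcup_dk(x^{1/d})$ and $F_x=\bigcup_d\Frac k[\![x^{1/d}]\!]$.

\begin{prop}\label{prop:descent}
Given $A\in\GL_r(k(x,y))$, one can conditionally compute $P\in\GL_r(K_x(y))$ such that $P^{-1}\Phi\in\GL_r(F_x)$ for every trivialization $\Phi\in\GL_r(\cF)$.
\end{prop}

\begin{proof}
Let $\kappa=\varinjlim_\varphi F_x$. Then $\kappa(y)$ is as in Set-up~\ref{setup:torus}, and $\varphi$ is bijective on $K_x\subset\kappa$.

Take $g$ from Proposition~\ref{prop:divisors}. Replacing $A$ by $g^{-1}[A]$ and $\Phi$ by $g\Phi$, we may assume that $\Phi$ has entries in $\kappa[y^{\pm1}]$ and that $\det\Phi$ divides $g^{2r}$. We can then compute an integer $b$ as in Proposition~\ref{prop:degree}, and hence a bound $L$ for the $y$-exponents of $\Phi$.

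Let $W_0\subset K_x(y)^r$ be the $K_x$-span of the vectors $y^me_i$ with $|m|\leq L$, and put $W_{j+1}=W_j\cap\sigma W_j$. After finitely many steps we reach a space $W_\infty$ with $\sigma W_\infty=W_\infty$. These intersections commute with extension of scalars to $\kappa$. Since $\sigma$ is bijective on $\Phi\kappa^r$, we get $\Phi\kappa^r\subset W_\infty\otimes\kappa$. Lemma~\ref{lem:constants} (ii), applied to the coordinates of the vectors in $\Phi^{-1}(W_\infty\otimes\kappa)$, gives the reverse inclusion.

A basis of $W_\infty$ therefore forms an invertible matrix $P$; the algorithm reports failure if it does not. The entries of $P^{-1}\Phi$ lie in $\kappa\cap F_x(y)=F_x$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:key}}\label{sec:end}
We argue by induction on $n$, the case $n=0$ being trivial. A trivialization of $A$ is also a trivialization of $A_h$ for $\varphi^h$, so we may assume that Lemma~\ref{lem:limit} applies to $T$. In what follows, $\Phi$ is an arbitrary trivialization. The algorithm reports failure if a subroutine does so, or if one of the computed rational matrices lacks a property asserted for it.

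\begin{lem}\label{lem:hyperplane}
For each $i$, one can conditionally compute $Q_i\in\GL_r(K_\infty)$ such that $Q_i^{-1}\Phi$ is invertible at the weight $e_i$.
\end{lem}

\begin{proof}
Let $\ell$ be the limit weight of $z_i$, and let $x$ be the variables of $\ell$-weight zero. There are fewer than $n$ of them. A bar will denote the homogeneous part of degree zero.

Take $P_1$ from Proposition~\ref{prop:eigen}. Then $\overline{P_1^{-1}\Phi}$ is a trivialization of $\overline{P_1[A]}$. By Lemma~\ref{lem:ramification}, we can compute $d$ such that both matrices have entries in $F_d$. The monomials of degree zero with exponents in $d^{-1}\Z^n$ form a $\varphi$-stable group. It has a basis consisting of the variables $x^{1/d}$ and of some monomials $y$ in the remaining variables. The homogeneous elements of degree zero in $F_d$ form the field $(\Frac k[\![x^{1/d}]\!])(y)$. We are thus in Set-up~\ref{setup:mixed} for the variables $(x^{1/d},y)$.

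Proposition~\ref{prop:descent} gives $P_2$, homogeneous of degree zero, such that $P_2^{-1}\overline{P_1^{-1}\Phi}$ lies in $\GL_r(F_x)$. The system that it trivializes has entries in $K_x(y)\cap F_x=K_x$. Applying the induction hypothesis to this system gives $P_3\in\GL_r(K_x)$. Put
\[
Q=P_1P_2P_3,\qquad B=Q[A],\qquad X=Q^{-1}\Phi .
\]
Then $\overline X\in\GL_r(R_\infty)$ and $\overline B\in\GL_r(O_\infty)$, and
\[
v_\ell(X-\overline X)>0,\qquad v_\ell(B-\overline B)>0 .
\]

By continuity, these two inequalities hold at all weights whose direction is close to that of $\ell$. So $X$ and $B$ are invertible at $T^je_i$ for all large $j$. The matrix $B$ is explicit and the convergence in Lemma~\ref{lem:limit} is effective. We can therefore compute $j_0$ such that $B$ is invertible at $T^je_i$ for all $j\geq j_0$.

For $j\geq j_0$, the relation $X=B\varphi(X)C^{-1}$ shows that $X$ is invertible at $T^je_i$ if it is invertible at $T^{j+1}e_i$. By descending induction, $X$ is invertible at $T^{j_0}e_i$. Put $Q_i=A_{j_0}\varphi^{j_0}(Q)$. Then \eqref{eq:iterate} gives $Q_i^{-1}\Phi=\varphi^{j_0}(X)C^{-j_0}$, which is invertible at $e_i$.
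\end{proof}

\begin{proof}[End of the proof of Proposition~\ref{prop:key}]
By Lemma~\ref{lem:ramification}, we can compute $d$ such that $A$, $\Phi$ and all the $Q_i$ have entries in $F_d$. After renaming the variables, we may assume that $d=1$.

The primes of $O$ of height one are the ideals $(z_i)$ and the primes of the visible divisors. For $\fq=(z_i)$, put $N_\fq=Q_iO_\fq^r$. For the other primes, take the lattices of Proposition~\ref{prop:divisors}, applied with $y$ empty. Almost all of these lattices are standard. Hence
\[
N\coloneqq\bigcap_\fq N_\fq\subset K^r
\]
is a finite reflexive $O$-module with localizations $N_\fq$ \cite[VII, \S 4]{Bou}.

We can compute a presentation of $N$. Indeed, choose a non-zero polynomial $g$ with $gN_\fq\subset O_\fq^r$ for all $\fq$. Then $gN$ is the submodule of $O^r$ defined by finitely many linear congruences modulo powers of irreducible polynomials.

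Since $O\to R$ is flat, $N\otimes_OR$ is a reflexive $R$-submodule of $F^r$. It agrees with $\Phi R^r$ at the primes $(z_i)$ by Lemma~\ref{lem:hyperplane}, and at all other primes of height one by Proposition~\ref{prop:divisors}. A reflexive module is the intersection of its localizations at these primes, so
\[
N\otimes_OR=\Phi R^r .
\]
Therefore $N/\fm N$ has dimension $r$, and $N$ is free. The algorithm computes this dimension and reports failure if it differs from $r$. Otherwise it returns a basis $P$ of $N$, and then $P^{-1}\Phi\in\GL_r(R)$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Ab} S.~A. Abramov, \emph{Rational solutions of linear difference and $q$-difference equations with polynomial coefficients}, Proceedings of ISSAC 1995, ACM, 1995.

\bibitem{AF18} B.~Adamczewski and C.~Faverjon, \emph{Mahler's method in several variables I: The theory of regular singular systems}, arXiv:1809.04823.

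\bibitem{AF20} B.~Adamczewski and C.~Faverjon, \emph{Mahler's method in several variables and finite automata}, arXiv:2012.08283.

\bibitem{BMS} B.~Bhatt, M.~Morrow, and P.~Scholze, \emph{Integral $p$-adic Hodge theory}, Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{128} (2018), 219--397.

\bibitem{Bou} N.~Bourbaki, \emph{Commutative algebra, Chapters 1--7}, Springer, 1989.

\bibitem{Br} E.~Brechler, \emph{Transcendence of multivariate Mahler functions and algebraic relations between their values}, arXiv:2607.24877.

\bibitem{COW} V.~Chonev, J.~Ouaknine, and J.~Worrell, \emph{On the complexity of the orbit problem}, J. ACM \textbf{63} (2016), Art.~23.

\bibitem{CDDM} F.~Chyzak, T.~Dreyfus, P.~Dumas, and M.~Mezzarobba, \emph{Computing solutions of linear Mahler equations}, Math. Comp. \textbf{87} (2018), 2977--3021.

\bibitem{DLMS} H.~Du, T.~Liu, Y.~S. Moon, and K.~Shimizu, \emph{Completed prismatic $F$-crystals and crystalline $\mathbf{Z}_p$-local systems}, Compos. Math. \textbf{160} (2024), 1101--1166.

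\bibitem{FP22} C.~Faverjon and M.~Poulet, \emph{An algorithm to recognize regular singular Mahler systems}, Math. Comp. \textbf{91} (2022), 2905--2928.

\bibitem{FP25} C.~Faverjon and M.~Poulet, \emph{Regular singular Mahler equations and Newton polygons}, arXiv:2502.16975.

\bibitem{Ka} Y.~Katznelson, \emph{Ergodic automorphisms of $T^n$ are Bernoulli shifts}, Israel J. Math. \textbf{10} (1971), 186--195.

\bibitem{KS} M.~Kauers and C.~Schneider, \emph{Partial denominator bounds for partial linear difference equations}, Proceedings of ISSAC 2010, ACM, 2010; arXiv:1005.0602.

\bibitem{LvdP} J.~H. Loxton and A.~J. van der Poorten, \emph{Arithmetic properties of the solutions of a class of functional equations}, J. Reine Angew. Math. \textbf{330} (1982), 159--172.

\bibitem{Po} M.~Poulet, \emph{A density theorem for the difference Galois groups of regular singular Mahler equations}, arXiv:2012.14659.

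\bibitem{Ro} J.~Roques, \emph{On the local structure of Mahler systems}, Int. Math. Res. Not. IMRN (2021), no.~13, 9937--9957.

\end{thebibliography}

\end{document}
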